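\documentclass[onecolumn,11pt,draftcls]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\tr}{tr}
\newcommand{\mypar}[1]{\vspace{0.03in}\noindent{\bf #1.}}

\begin{document}

\title{Error exponents for inconclusive quantum hypothesis testing with applications to unambiguous discrimination}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper considers testing between two quantum states from many copies when the test may abstain from deciding. For every pair of finite-dimensional states, we determine the exact trade-off between the exponents of the two error probabilities and the exponents of the two abstention probabilities. The achievable region is described by three conditions. Two are quantum Hoeffding bounds. The third is redundant for commuting states and is expressed through the $\alpha$-$z$ R\'enyi divergences with $\max\{\alpha,1-\alpha\}\leq z\leq 1$, which gives this family an operational role in hypothesis testing. The result is a special case of a single-copy formula for measurements with any finite number of outcomes. We further show that, for noncommuting full-rank states, sufficiently rare abstention does not improve the Chernoff exponent, and we find the exact exponents of unambiguous discrimination of two mixed states.
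\end{abstract}

\section{Introduction}
\label{sec-intro}

\IEEEPARstart{E}{rror} exponents are the standard way to express how well two hypotheses can be told apart from a large sample. They indicate how many samples a target reliability requires, and they allow one to rank procedures whose exact error probabilities are out of reach~\cite{Chernoff52},~\cite{Hoeffding65}. In quantum statistics they serve one more purpose. The R\'enyi divergence has many noncommutative extensions, and error exponents single out those that have a statistical meaning.

In many applications a wrong decision costs much more than no decision, and the test is therefore allowed to return an \emph{inconclusive} outcome. To be specific, suppose that we hold $n$ copies of a state that is either $\rho$ or $\sigma$, and that we apply a measurement with outcomes ``$\rho$'', ``?'' and ``$\sigma$''. There are four unwanted events, and we would like all of them to be exponentially rare:
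\begin{equation}
\label{eq-four}
\begin{aligned}
\mathbb P_\rho(\text{``$\sigma$''})&\leq e^{-nA+o(n)}, &\qquad \mathbb P_\rho(\text{``?''})&\leq e^{-nK+o(n)},\\
\mathbb P_\sigma(\text{``$\rho$''})&\leq e^{-nB+o(n)}, & \mathbb P_\sigma(\text{``?''})&\leq e^{-nL+o(n)}.
\end{aligned}
\end{equation}
The problem is to find all achievable quadruples $(A,B,K,L)$.

Without abstention, the answer is known. The Stein exponent was found in~\cite{HiaiPetz91},~\cite{OgawaNagaoka00}, the Chernoff exponent in~\cite{Audenaert07},~\cite{NS09}, and the full trade-off between $A$ and $B$, called the quantum Hoeffding bound, in~\cite{Hayashi07},~\cite{Nagaoka06},~\cite{ANSV08}. The last two are given by the Petz R\'enyi divergences. With abstention, the answer is known for classical distributions, where likelihood ratio tests with two thresholds are optimal and each threshold contributes one Hoeffding bound; see, e.g.,~\cite{Forney68},~\cite{Gutman89},~\cite{LalithaJavidi16}.

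Inconclusive quantum measurements go back to the unambiguous discrimination of two pure states~\cite{Ivanovic87},~\cite{Dieks88},~\cite{Peres88}. References~\cite{RST03} and~\cite{RaynalLutkenhaus05} give lower bounds on the abstention probability for mixed states, and~\cite{FiurasekJezek03},~\cite{Bagan12} study a single copy under a prescribed abstention probability. The work closest to ours is that of Ji and Regula~\cite{JiRegula25}, who study the many-copy problem. They show that a vanishing abstention probability removes the trade-off between $A$ and $B$, and that the Hoeffding bound can still be exceeded when abstention is exponentially rare. They also characterize the opposite regime, in which \emph{conclusive} outcomes are exponentially rare. To the best of our knowledge, the exact region in~\eqref{eq-four} has remained open for noncommuting states.

A second line of work concerns the $\alpha$-$z$ R\'enyi divergences~\cite{JOPP12},~\cite{AudenaertDatta15}, given by $D_{\alpha,z}(\rho\|\sigma)=\phi(\alpha,z)/(1-\alpha)$, where
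\begin{equation}
\label{eq-phi}
\phi(\alpha,z)=-\log\tr\left[\left(\rho^{\frac{\alpha}{2z}}\,\sigma^{\frac{1-\alpha}{z}}\,\rho^{\frac{\alpha}{2z}}\right)^{z}\right].
\end{equation}
The choice $z=1$ gives the Petz divergences, and $z=\alpha$ gives the sandwiched divergences~\cite{MullerLennert13},~\cite{WWY14}, which govern strong converse exponents~\cite{MosonyiOgawa15}. Reference~\cite{Zhang20} determines the parameters for which data processing holds. Much less is known about the operational meaning of other values of $z$. Reference~\cite{VTH25} obtains one in large-sample state conversion, for pairs of flat states, i.e., classical-quantum states with pure components.

\mypar{Contributions} We determine the region in~\eqref{eq-four} for arbitrary finite-dimensional states. To see why the classical answer does not carry over, consider two pure states with squared overlap $e^{-c}$. The two Hoeffding bounds would permit zero errors with $K=L=c$. However, an error-free measurement abstains with average probability at least $e^{-nc/2}$~\cite{Ivanovic87}--\cite{Peres88}. The reason is that the two threshold tests cannot be performed jointly. We show that the exact price of this incompatibility is given by~\eqref{eq-phi}. Namely, in addition to the two Hoeffding bounds, it is necessary and sufficient that
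\[
(\alpha+z-1)A+(z-\alpha)B+(1-z)(K+L)\leq\phi(\alpha,z)
\]
for some $(\alpha,z)$ with $\max\{\alpha,1-\alpha\}\leq z\leq 1$. We prove the corresponding statement for any finite number of outcomes.

The result has a qualitative consequence. For distinct commuting full-rank states, abstention with any exponent below the Chernoff exponent improves the error exponent. For noncommuting full-rank states, there is a whole interval of such exponents that brings no improvement. As an application, we also obtain the exponents of unambiguous discrimination of mixed states.

The main technical tool is Lemma~\ref{lemma-positivization}. It converts a \emph{non-Hermitian} resolution of the identity into a measurement, with a loss that depends only on the number of outcomes and on operator norms. This allows us to treat each pair of eigenspaces of the two states separately.

\mypar{Notation} We denote by $I$ the identity operator and by $X^\dagger$ the adjoint of $X$; $X\leq Y$ means that $Y-X$ is positive semidefinite; $|h|$ is the norm of a vector $h$, and $\|X\|_p$ is the Schatten $p$-norm. Powers of states are taken on their supports, so $\rho^0$ is the projection onto the support of $\rho$. Logarithms are natural, $\min\emptyset=+\infty$, and $0\cdot\infty=0$.

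\mypar{Paper organization} Section~\ref{sec-model} presents the model, and Section~\ref{sec-metric} formulates the problem. Section~\ref{sec-main} gives the main result and its corollaries, and Section~\ref{sec-usd} applies it to unambiguous discrimination. Section~\ref{sec-proof} proves the main result, and Section~\ref{sec-concl} concludes.

\section{System model}
\label{sec-model}

\mypar{Observation model} The states $\rho$ and $\sigma$ are density operators on a Hilbert space $\mathcal H$. The detector receives either $\rho_n=\rho^{\otimes n}$ or $\sigma_n=\sigma^{\otimes n}$.

\begin{assumption}
\label{ass-states}
The dimension $d$ of $\mathcal H$ is finite, and $\rho\sigma\neq 0$.
\end{assumption}
The second condition only excludes states that one copy distinguishes perfectly. The supports are otherwise arbitrary.

\mypar{Measurement model} The number of outcomes $m\geq 2$ is fixed. A measurement is any tuple $M=(M_1,\ldots,M_m)$ of positive semidefinite operators on $\mathcal H^{\otimes n}$ that sum to $I$. Outcome $k$ has probability $\tr\rho_nM_k$ or $\tr\sigma_nM_k$, depending on the hypothesis.

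\begin{example}[Testing with abstention]
\label{ex-three}
For $m=3$, outcomes $1$, $2$ and $3$ stand for ``$\rho$'', ``?'' and ``$\sigma$''. This is the setting of~\eqref{eq-four}.
\end{example}

\begin{example}[Graded decisions]
For larger $m$, the outcomes form a scale that runs from strong evidence for $\rho$ to strong evidence for $\sigma$. Each grade comes with its own guarantee under each hypothesis.
\end{example}

\section{Problem formulation: The metric of error exponents}
\label{sec-metric}

\begin{definition}[Achievable exponents]
A pair $(a,b)\in\mathbb R^m\times\mathbb R^m$ is \emph{achievable} if there is a sequence of measurements $M^{(n)}$ such that, for every $k$,
\[
\tr\rho_nM_k^{(n)}\leq e^{-na_k+o(n)},\qquad \tr\sigma_nM_k^{(n)}\leq e^{-nb_k+o(n)}.
\]
\end{definition}

\mypar{Weighted risk} We collect the $2m$ requirements into one quantity,
\begin{equation}
\label{eq-risk}
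R_n(a,b)=\min_M\sum_{k=1}^m\left(e^{na_k}\tr\rho_nM_k+e^{nb_k}\tr\sigma_nM_k\right).
\end{equation}
Thus $(a,b)$ is achievable if and only if $\limsup_n\frac1n\log R_n(a,b)\leq 0$.

If $a_k\geq a_j$ and $b_k\geq b_j$ for some $j\neq k$, then merging outcome $k$ into outcome $j$ does not increase the sum in~\eqref{eq-risk}, so outcome $k$ can be deleted. After such deletions, either one outcome remains and the problem is trivial, or the outcomes can be sorted as follows.

\begin{assumption}
\label{ass-order}
$a_1\leq a_2\leq\cdots\leq a_m$ and $b_1\geq b_2\geq\cdots\geq b_m$.
\end{assumption}

\mypar{The function $\phi$ and its conjugate} Under Assumption~\ref{ass-states}, the function $\phi$ in~\eqref{eq-phi} is finite and continuous for $\alpha\in[0,1]$ and $z\geq 1/2$. The relevant parameters form the triangle
\[
\mathcal T=\left\{(\alpha,z):\ \max\{\alpha,1-\alpha\}\leq z\leq 1\right\}.
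\]
It is mapped bijectively onto the probability simplex in $\mathbb R^3$ by
\begin{equation}
\label{eq-theta}
\theta(\alpha,z)=\big(\alpha+z-1,\ z-\alpha,\ 2(1-z)\big).
\end{equation}
For $\gamma\in\mathbb R^2\times(\mathbb R\cup\{+\infty\})$, define
\begin{equation}
\label{eq-G}
G(\gamma)=\min_{(\alpha,z)\in\mathcal T}\left\{\theta(\alpha,z)^\top\gamma-\phi(\alpha,z)\right\}.
\end{equation}
When $\gamma_3=+\infty$, the minimization is effectively restricted to the edge $z=1$.

\section{Main result}
\label{sec-main}

For $1\leq i<j\leq m$, let $\mu_{ij}=\min_{i<k<j}(a_k+b_k)/2$, and define
\begin{equation}
\label{eq-Psi}
\Psi(a,b)=\max\Big\{a_1,\ b_m,\ \max_{1\leq i<j\leq m}G(a_j,b_i,\mu_{ij})\Big\}.
\end{equation}

\begin{theorem}
\label{theorem-main}
Let Assumptions~\ref{ass-states} and~\ref{ass-order} hold. Then:
\begin{enumerate}
\item for every $n\geq 1$,
\begin{equation}
\label{eq-UB}
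R_n(a,b)\leq 10\,m^4(n+1)^{4d}\,e^{n\Psi(a,b)};
\end{equation}
\item the exponent in~\eqref{eq-UB} is exact:
\begin{equation}
\label{eq-LB}
\liminf_{n\rightarrow\infty}\frac1n\log R_n(a,b)\geq\Psi(a,b).
\end{equation}
\end{enumerate}
In particular, $(a,b)$ is achievable if and only if $\Psi(a,b)\leq 0$.
\end{theorem}

In words, there is one condition for each pair of outcomes. Neighboring outcomes have $\mu_{ij}=+\infty$ and involve only the Petz divergences. For the other pairs, the whole triangle $\mathcal T$ enters. The case $m=2$, $a=(0,A)$, $b=(B,0)$ is the known quantum Hoeffding bound.

\subsection{A closer look at three outcomes}

Example~\ref{ex-three} corresponds to $a=(0,K,A)$ and $b=(B,L,0)$, with nonnegative exponents. If $K>A$ or $L>B$, the middle outcome can be deleted and we are back at $m=2$. In the remaining case, the pairs $(i,j)=(1,2),(2,3),(1,3)$ in~\eqref{eq-Psi} give the following result.

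\begin{corollary}[Exponent region with abstention]
\label{cor-three}
Let $0\leq K\leq A$ and $0\leq L\leq B$. Then~\eqref{eq-four} is achievable if and only if there exist $\alpha_1,\alpha_2\in[0,1]$ and $(\alpha,z)\in\mathcal T$ such that
\begin{align}
\alpha_1K+(1-\alpha_1)B&\leq\phi(\alpha_1,1),\label{eq-c1}\\
\alpha_2A+(1-\alpha_2)L&\leq\phi(\alpha_2,1),\label{eq-c2}\\
(\alpha+z-1)A+(z-\alpha)B+(1-z)(K+L)&\leq\phi(\alpha,z).\label{eq-c3}
\end{align}
\end{corollary}

\begin{remark}[Small abstention exponents]
At the vertex $\alpha=z=1/2$, condition~\eqref{eq-c3} reads $K+L\leq-2\log\|\sqrt\rho\sqrt\sigma\|_1$. In this range, a single measurement attains both Hoeffding bounds~\eqref{eq-c1} and~\eqref{eq-c2}.
\end{remark}

\begin{remark}[Recovery of the classical region]
If $\rho$ and $\sigma$ commute, then $\phi$ does not depend on $z$, and~\eqref{eq-c3} follows from~\eqref{eq-c1}--\eqref{eq-c2}. Indeed, if $\alpha_2\geq 1/2$, take $(\alpha,z)=(\alpha_2,\alpha_2)$, and if $\alpha_1\leq 1/2$, take $(\alpha,z)=(\alpha_1,1-\alpha_1)$. Otherwise $\alpha K+(1-\alpha)L\leq\phi(\alpha,1)$ holds at points on both sides of $1/2$. By concavity of $\phi$ (Lemma~\ref{lemma-spectral}) it holds at $1/2$, and we take $\alpha=z=1/2$.
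\end{remark}

\subsection{Illustrations and the symmetric case}

Let $C=\max_{\alpha\in[0,1]}\phi(\alpha,1)$ be the quantum Chernoff exponent. Let $E(K)$ be the supremum of all $E$ such that $(A,B,K,L)=(E,E,K,K)$ is achievable. This is the best exponent of the average error when the average abstention probability has exponent at least $K$. Never abstaining gives $E(K)\geq C$. Hence, for $0\leq K\leq C$, Corollary~\ref{cor-three} yields
\begin{equation}
\label{eq-EK}
E(K)=\min\left\{
\sup_{\alpha\in[0,1]}\frac{\phi(\alpha,1)-\alpha K}{1-\alpha},\
\sup_{\alpha\in[0,1]}\frac{\phi(\alpha,1)-(1-\alpha)K}{\alpha},\
\sup_{(\alpha,z)\in\mathcal T}\frac{\phi(\alpha,z)-2(1-z)K}{2z-1}\right\}.
\end{equation}
Here a fraction with zero denominator equals $+\infty$ if its numerator is nonnegative, and $-\infty$ otherwise.

\begin{example}[Pure states]
For pure states with squared overlap $e^{-c}$, we have $\phi(\alpha,z)=zc$ and $C=c$. By~\eqref{eq-EK}, $E(K)=+\infty$ for $K\leq c/2$, and $E(K)=c$ for $c/2<K\leq c$.
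\end{example}

\begin{example}[All values of $z$ are needed]
\label{ex-qutrit}
In $\mathbb C^3$, let $\rho=\frac12|0\rangle\langle0|+\frac12|\psi\rangle\langle\psi|$ and $\sigma=\frac12|0\rangle\langle0|+\frac12|\chi\rangle\langle\chi|$, where $\psi,\chi$ are unit vectors orthogonal to $|0\rangle$ and $t=|\langle\psi|\chi\rangle|^2\in(0,1)$. Then $\phi(\alpha,z)=\varphi(z):=-\log\frac{1+t^z}{2}$, which is increasing and strictly concave. For $K\leq C$, the first two terms in~\eqref{eq-EK} are infinite. The affine function $z\mapsto(2z-1)E+2(1-z)K$ equals $K$ at $z=1/2$ and $E$ at $z=1$. Taking it to be the tangent to $\varphi$ at $z_0\in(1/2,1)$ gives
\[
K=\varphi(z_0)-\left(z_0-\tfrac12\right)\varphi'(z_0),\qquad E(K)=\varphi(z_0)+(1-z_0)\varphi'(z_0).
\]
For this $K$, the last supremum in~\eqref{eq-EK} is attained only at $z=z_0$.
\end{example}

The next corollary, proved in Appendix~\ref{app-threshold}, shows that condition~\eqref{eq-c3} matters for every noncommuting pair of full-rank states.

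\begin{corollary}[Threshold for useful abstention]
\label{cor-threshold}
Let $\rho\neq\sigma$ have full rank.
\begin{enumerate}
\item If $\rho$ and $\sigma$ commute, then $E(K)>C$ for all $0\leq K<C$.
\item If they do not commute, then $E(K)=C$ for all $C-\Delta<K\leq C$, where
\[
\Delta=\frac12\min_{\alpha\in[0,1]}\left\{C-2\phi(\alpha,1)+\phi(\alpha,2)\right\}>0.
\]
\end{enumerate}
\end{corollary}

\section{Application to unambiguous discrimination}
\label{sec-usd}

A three-outcome measurement is \emph{unambiguous} if it never errs, i.e., if $\tr\rho_nM_3=\tr\sigma_nM_1=0$. Only the abstention exponents then remain, and their region is determined by the three vertices of $\mathcal T$.

\begin{theorem}
\label{theorem-usd}
Let Assumption~\ref{ass-states} hold and let $K,L\geq 0$. There are unambiguous measurements with $\tr\rho_nM_2\leq e^{-nK+o(n)}$ and $\tr\sigma_nM_2\leq e^{-nL+o(n)}$ if and only if
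\begin{equation}
\label{eq-usd}
K\leq-\log\tr\rho\sigma^0,\qquad L\leq-\log\tr\rho^0\sigma,\qquad K+L\leq-2\log\|\sqrt\rho\sqrt\sigma\|_1.
\end{equation}
\end{theorem}

The proof is given in Appendix~\ref{app-usd}. Setting $K=L$, we see that for fixed positive priors the smallest average abstention probability has exponent
\[
-\log\max\left\{\tr\rho\sigma^0,\ \tr\rho^0\sigma,\ \|\sqrt\rho\sqrt\sigma\|_1\right\}.
\]
These three quantities already appear in the single-copy lower bounds of~\cite{RST03} and~\cite{RaynalLutkenhaus05}. Theorem~\ref{theorem-usd} shows that at the exponential scale there is no further obstruction.

\section{Proof of Theorem~\ref{theorem-main}}
\label{sec-proof}

We begin with a decomposition that is used in both parts of the proof. Let $\Pi_r$ and $\Gamma_s$ be the spectral projections of $\rho_n$ and $\sigma_n$, indexed by the distinct eigenvalues $r$ and $s$, including zero if it is an eigenvalue. Counting types, each state has at most $v_n=(n+1)^d$ distinct eigenvalues. For every $(r,s)$, take a singular value decomposition
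\begin{equation}
\label{eq-svd}
\Pi_r\Gamma_s=\sum_l c_{r,s,l}\,|e_{r,s,l}\rangle\langle f_{r,s,l}|,\qquad 1\geq c_{r,s,1}\geq c_{r,s,2}\geq\cdots>0.
\end{equation}
For fixed $(r,s)$, the vectors $e_{r,s,l}$ are orthonormal in the range of $\Pi_r$, the vectors $f_{r,s,l}$ are orthonormal in the range of $\Gamma_s$, and $\langle e_{r,s,l}|f_{r,s,l}\rangle=c_{r,s,l}$.

Let $\Omega$ be the set of all triples $\omega=(r,s,l)$ in~\eqref{eq-svd}. We write $r_\omega,s_\omega$ for the first two entries of $\omega$, and $\Omega_+$ for the set of $\omega$ with $r_\omega s_\omega>0$. Summing over $(r,s)$ gives
\begin{equation}
\label{eq-resolution}
\sum_{\omega\in\Omega}c_\omega|e_\omega\rangle\langle f_\omega|=I,\qquad
\sum_{\omega\in\Omega}|e_\omega\rangle\langle e_\omega|\leq v_nI,\qquad
\sum_{\omega\in\Omega}|f_\omega\rangle\langle f_\omega|\leq v_nI.
\end{equation}
We attach three weights to each $\omega$:
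\[
p_\omega=r_\omega c_\omega^2,\qquad q_\omega=s_\omega c_\omega^2,\qquad g_\omega=c_\omega\sqrt{r_\omega s_\omega}.
\]
The first two are a version of the Nussbaum--Szko{\l}a distributions~\cite{NS09}; overlaps of spectral projections are also used to construct tests in~\cite{Li16}. The third weight accounts for the intermediate outcomes. For $\theta=\theta(\alpha,z)$ and $\omega\in\Omega_+$,
\begin{equation}
\label{eq-monomial}
p_\omega^{\theta_1}q_\omega^{\theta_2}g_\omega^{\theta_3}=r_\omega^{\alpha}s_\omega^{1-\alpha}c_\omega^{2z}.
\end{equation}

\begin{lemma}
\label{lemma-spectral}
Let $\alpha\in[0,1]$ and $z\geq 1/2$. For $r,s>0$, put $W_{r,s}=r^\alpha s^{1-\alpha}\sum_lc_{r,s,l}^{2z}$. Then
\begin{equation}
\label{eq-spectral}
v_n^{-2}\sum_{r,s>0}W_{r,s}\ \leq\ e^{-n\phi(\alpha,z)}\ \leq\ v_n^{4z}\max_{r,s>0}W_{r,s}.
\end{equation}
Moreover, $\phi$ is concave on $[0,1]\times[1/2,\infty)$.
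\end{lemma}

\begin{proof}
Let $Z=\rho_n^{\alpha/(2z)}\sigma_n^{(1-\alpha)/(2z)}$. Then $\|Z\|_{2z}^{2z}=e^{-n\phi(\alpha,z)}$, $Z=\sum_{r,s>0}\Pi_rZ\Gamma_s$, and $\|\Pi_rZ\Gamma_s\|_{2z}^{2z}=W_{r,s}$. There are at most $v_n^2$ blocks. The left inequality follows from $\|\Pi_rZ\Gamma_s\|_{2z}\leq\|Z\|_{2z}$. The right one follows from the triangle inequality, which applies since $2z\geq 1$. By~\eqref{eq-spectral}, $-\phi$ is the pointwise limit of the functions $\frac1n\log\sum_{\omega\in\Omega_+}r_\omega^\alpha s_\omega^{1-\alpha}c_\omega^{2z}$, and each of these is convex in $(\alpha,z)$.
\end{proof}

\subsection{Proof of the upper bound~\eqref{eq-UB}}

We would like to assign each term of the first sum in~\eqref{eq-resolution} to the outcome for which it is cheapest. The resulting partial sums add up to $I$, but in general they are not Hermitian. The next lemma turns them into a measurement.

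\begin{lemma}
\label{lemma-positivization}
Let $X_1,\ldots,X_m$ and $Y_1,\ldots,Y_m$ be linear maps from one finite-dimensional Hilbert space to another. Suppose that, for some $v\geq 1$,
\[
\sum_{k=1}^mX_k^\dagger Y_k=I,\qquad\sum_{k=1}^mX_k^\dagger X_k\leq vI,\qquad\sum_{k=1}^mY_k^\dagger Y_k\leq vI.
\]
Then there is a measurement $(M_1,\ldots,M_m)$ such that, for every $k$,
\begin{equation}
\label{eq-positivization}
M_k\leq 2v\sum_{j\geq k}X_j^\dagger X_j\qquad\text{and}\qquad M_k\leq 5mv^2\sum_{j\leq k}Y_j^\dagger Y_j.
\end{equation}
\end{lemma}

\begin{proof}
Fix $\delta>0$. For $k=1,\ldots,m$, define
\[
T_k=\sum_{j<k}X_j^\dagger Y_j,\qquad S_k=I-T_k=\sum_{j\geq k}X_j^\dagger Y_j,\qquad\Xi_k=\delta I+\sum_{j\geq k}X_j^\dagger X_j,
\]
\[
O_k=\sum_{j\leq k}T_j^\dagger\Xi_j^{-1}T_j,\qquad P_k=(I+O_k)^{-1},
\]
and put $P_{m+1}=0$. Since $0=O_1\leq O_2\leq\cdots\leq O_m$ and inversion reverses the operator order, $I=P_1\geq P_2\geq\cdots\geq P_{m+1}=0$. Hence the operators $M_k=P_k-P_{k+1}$ form a measurement.

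The row operator $V=\Xi_k^{-1/2}[X_k^\dagger\ \cdots\ X_m^\dagger]$ satisfies $VV^\dagger\leq I$. Therefore, for any vectors $u_k,\ldots,u_m$,
\begin{equation}
\label{eq-row}
\Big|\Xi_k^{-1/2}\sum_{j\geq k}X_j^\dagger u_j\Big|^2\leq\sum_{j\geq k}|u_j|^2.
\end{equation}
Taking $u_j=Y_jh$ gives, for every vector $h$,
\begin{equation}
\label{eq-S}
|\Xi_k^{-1/2}S_kh|\leq\sqrt v\,|h|.
\end{equation}

We first bound $M_k$ in terms of the $X_j$. Writing $h=T_kh+S_kh$, and using~\eqref{eq-S} and the Cauchy--Schwarz inequality,
\[
|\Xi_k^{-1/2}h|^2\leq\left(|\Xi_k^{-1/2}T_kh|+\sqrt v\,|h|\right)^2\leq(1+v)\,\langle h|(I+O_k)|h\rangle.
\]
Thus $\Xi_k^{-1}\leq(1+v)P_k^{-1}$, and so
\begin{equation}
\label{eq-first}
M_k\leq P_k\leq 2v\,\Xi_k.
\end{equation}

We next bound $M_k$ in terms of the $Y_j$. Fix $h$, and let $\eta^2=\sum_{j\leq k}|Y_jh|^2$ with $\eta\geq0$. If $k=m$, then $\langle h|M_m|h\rangle\leq|h|^2=|\sum_jX_j^\dagger Y_jh|^2\leq v\eta^2$. Suppose now that $k<m$. We have $M_k\leq I-P_{k+1}$, and completing the square shows that
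\begin{equation}
\label{eq-variational}
\langle h|(I-P_{k+1})|h\rangle=\min_u\Big\{|h-u|^2+\sum_{j\leq k+1}|\Xi_j^{-1/2}T_ju|^2\Big\}.
\end{equation}
We evaluate the expression in braces at $u=S_{k+1}h$. First, $|h-u|=|T_{k+1}h|\leq\sqrt v\,\eta$. Second, for $j\leq k+1$,
\[
T_ju=S_{k+1}h-S_j(I-T_{k+1})h=-\sum_{i=j}^{k}X_i^\dagger Y_ih+S_jT_{k+1}h.
\]
Applying~\eqref{eq-row} to the first term and~\eqref{eq-S} to the second gives $|\Xi_j^{-1/2}T_ju|\leq\eta+v\eta$. By~\eqref{eq-variational},
\[
\langle h|M_k|h\rangle\leq\left(v+m(1+v)^2\right)\eta^2\leq 5mv^2\eta^2.
\]
This is the second bound in~\eqref{eq-positivization}, and it holds for every $\delta$. The set of measurements is compact, so the measurements just constructed converge along some sequence $\delta\rightarrow 0$. By~\eqref{eq-first}, the limit satisfies both bounds.
\end{proof}

\begin{lemma}
\label{lemma-labels}
Assign to each $\omega\in\Omega$ a label $k(\omega)\in\{1,\ldots,m\}$ and numbers $\xi_\omega,\zeta_\omega\in(0,1]$ with $\xi_\omega\zeta_\omega=c_\omega$. Then there is a measurement such that, for every $k$,
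\[
\tr\rho_nM_k\leq 5mv_n^2\sum_{\omega:\,k(\omega)\geq k}r_\omega\xi_\omega^2,\qquad
\tr\sigma_nM_k\leq 5mv_n^2\sum_{\omega:\,k(\omega)\leq k}s_\omega\zeta_\omega^2.
\]
\end{lemma}

\begin{proof}
Let $\{|\omega\rangle\}$ be the standard basis of $\mathbb C^\Omega$, and put
\[
X_k=\sum_{\omega:\,k(\omega)=k}\xi_\omega|\omega\rangle\langle e_\omega|,\qquad Y_k=\sum_{\omega:\,k(\omega)=k}\zeta_\omega|\omega\rangle\langle f_\omega|.
\]
By~\eqref{eq-resolution}, Lemma~\ref{lemma-positivization} applies with $v=v_n$. Take the trace of the first bound in~\eqref{eq-positivization} against $\rho_n$, and of the second against $\sigma_n$.
\end{proof}

By Assumption~\ref{ass-order}, $a_k\leq a_{k(\omega)}$ when $k\leq k(\omega)$, and $b_k\leq b_{k(\omega)}$ when $k\geq k(\omega)$. Lemma~\ref{lemma-labels} therefore gives
\begin{equation}
\label{eq-separated}
R_n(a,b)\leq 5m^2v_n^2\sum_{\omega\in\Omega}\left(e^{na_{k(\omega)}}r_\omega\xi_\omega^2+e^{nb_{k(\omega)}}s_\omega\zeta_\omega^2\right),
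\end{equation}
where each summand can be optimized separately. We use the following scalar fact: for $x,y\geq 0$ and $c\in(0,1]$, there are $\xi,\zeta\in(0,1]$ with $\xi\zeta=c$ and
\begin{equation}
\label{eq-scalar}
x\xi^2+y\zeta^2\leq 2\max\{xc^2,\ yc^2,\ c\sqrt{xy}\}.
\end{equation}
Indeed, if $x\leq yc^2$, take $(\xi,\zeta)=(1,c)$, and if $y\leq xc^2$, take $(\xi,\zeta)=(c,1)$. Otherwise $x,y>0$, and we take $\xi^2=c\sqrt{y/x}<1$ and $\zeta^2=c\sqrt{x/y}<1$.

Define $t_{\omega,1}=e^{nb_1}q_\omega$, $t_{\omega,m}=e^{na_m}p_\omega$, and
\[
t_{\omega,k}=\max\left\{e^{na_k}p_\omega,\ e^{nb_k}q_\omega,\ e^{n(a_k+b_k)/2}g_\omega\right\},\qquad 1<k<m.
\]
Let $t_\omega=\min_kt_{\omega,k}$, and let $k(\omega)$ be a minimizer. We take $(\xi_\omega,\zeta_\omega)=(1,c_\omega)$ if $k(\omega)=1$, take $(c_\omega,1)$ if $k(\omega)=m$, and use~\eqref{eq-scalar} otherwise. In each case the summand in~\eqref{eq-separated} is at most $e^{na_1}r_\omega+e^{nb_m}s_\omega+2t_\omega$. By~\eqref{eq-resolution}, $\sum_\omega r_\omega\leq v_n$ and $\sum_\omega s_\omega\leq v_n$. Also, $t_\omega=0$ for $\omega\notin\Omega_+$. Hence
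\begin{equation}
\label{eq-t-sum}
R_n(a,b)\leq 5m^2v_n^2\Big(v_ne^{na_1}+v_ne^{nb_m}+2\sum_{\omega\in\Omega_+}t_\omega\Big).
\end{equation}

Fix $\omega\in\Omega_+$. Let $i$ be the largest index in $\{1,\ldots,m-1\}$ with $e^{nb_i}q_\omega\geq t_\omega$, and let $j$ be the smallest index above $i$ with $e^{na_j}p_\omega\geq t_\omega$. Both exist, because $t_{\omega,1}\geq t_\omega$ and $t_{\omega,m}\geq t_\omega$. For $i<k<j$, the first two entries in the definition of $t_{\omega,k}$ are below $t_\omega$, so the third is at least $t_\omega$. Consequently,
\[
t_\omega\leq\sum_{1\leq i<j\leq m}\min\left\{e^{na_j}p_\omega,\ e^{nb_i}q_\omega,\ e^{n\mu_{ij}}g_\omega\right\}.
\]
For each pair $i<j$, take the minimizer $(\alpha,z)$ in the definition of $G(a_j,b_i,\mu_{ij})$, and bound the minimum above by the geometric mean with weights $\theta(\alpha,z)$. If $\mu_{ij}=+\infty$, the third entry has weight zero and is omitted. Summing over $\omega$ and using~\eqref{eq-monomial} and~\eqref{eq-spectral}, we obtain
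\[
\sum_{\omega\in\Omega_+}t_\omega\leq v_n^2\sum_{i<j}e^{nG(a_j,b_i,\mu_{ij})}\leq\frac{m^2}{2}\,v_n^2\,e^{n\Psi(a,b)}.
\]
Substituting in~\eqref{eq-t-sum} gives $R_n(a,b)\leq 5m^2v_n^2(2v_n+m^2v_n^2)e^{n\Psi(a,b)}$, which implies~\eqref{eq-UB}.

\subsection{Proof of the lower bound~\eqref{eq-LB}}

Since the $M_k$ sum to $I$, Assumption~\ref{ass-order} gives $R_n(a,b)\geq e^{na_1}+e^{nb_m}$. It remains to treat the last term in~\eqref{eq-Psi}. Fix $i<j$, put $\gamma=(a_j,b_i,\mu_{ij})$, and let $J\subseteq\{1,2,3\}$ be the set of coordinates at which $\gamma$ is finite.

\begin{definition}[Shell]
An $n$-copy \emph{shell} with positive parameters $(N,r,s,c)$ consists of orthonormal eigenvectors $e_1,\ldots,e_N$ of $\rho_n$ with eigenvalue $r$, and orthonormal eigenvectors $f_1,\ldots,f_N$ of $\sigma_n$ with eigenvalue $s$, such that $|\langle e_l|f_l\rangle|\geq c$ for all $l$. Its \emph{profile} is the vector
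\[
H=\left(\log(Nrc^2),\ \log(Nsc^2),\ \log(Nc\sqrt{rs})\right).
\]
\end{definition}

Taking tensor products of the vectors of an $n$-copy shell and an $n'$-copy shell gives an $(n+n')$-copy shell. The parameters multiply, so the profiles add.

\begin{lemma}
\label{lemma-shell}
For any $n$-copy shell with profile $H$,
\[
R_n(a,b)\geq m^{-2}\exp\Big(\min_{\kappa\in J}\{n\gamma_\kappa+H_\kappa\}\Big).
\]
\end{lemma}

\begin{proof}
Fix a measurement, and let $\xi_{kl}=\langle e_l|M_k|e_l\rangle^{1/2}$ and $\zeta_{kl}=\langle f_l|M_k|f_l\rangle^{1/2}$, both in $[0,1]$. Since $\rho_n\geq r\sum_l|e_l\rangle\langle e_l|$ and $\sigma_n\geq s\sum_l|f_l\rangle\langle f_l|$, the sum in~\eqref{eq-risk} is at least
\begin{equation}
\label{eq-shell-sum}
\sum_{l=1}^N\sum_{k=1}^m\left(e^{na_k}r\xi_{kl}^2+e^{nb_k}s\zeta_{kl}^2\right).
\end{equation}
Fix $l$. By the Cauchy--Schwarz inequality, $c\leq\sum_k|\langle e_l|M_k|f_l\rangle|\leq\sum_k\xi_{kl}\zeta_{kl}$. Thus some $k$ has $\xi_{kl}\zeta_{kl}\geq c/m$, and hence also $\xi_{kl}\geq c/m$ and $\zeta_{kl}\geq c/m$. Consider the corresponding term of~\eqref{eq-shell-sum}. If $k\geq j$, it is at least $e^{na_j}rc^2/m^2$. If $k\leq i$, it is at least $e^{nb_i}sc^2/m^2$. If $i<k<j$, the inequality between arithmetic and geometric means shows that it is at least $2e^{n\mu_{ij}}c\sqrt{rs}/m$. Summing over $l$ proves the claim.
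\end{proof}

Lemma~\ref{lemma-spectral} supplies a good shell for each $(\alpha,z)$, whereas Lemma~\ref{lemma-shell} needs one shell that is good in all coordinates at once. To obtain it, we divide the copies among different shells and optimize the proportions by the minimax theorem. This way of deriving a large deviations lower bound is used, for example, in~\cite{Bajovic22}.

Fix a block length $\ell$, and consider~\eqref{eq-svd} for $\ell$ copies. For each $(r,s,N)\in\Omega_+$, the first $N$ pairs of singular vectors of $\Pi_r\Gamma_s$ form a shell with parameters $(N,r,s,c_{r,s,N})$. Let $\mathcal S$ be this finite family of shells, and let $H^\tau$ be the profile of $\tau\in\mathcal S$. Each $\Pi_r\Gamma_s$ has at most $d^\ell$ singular values, so bounding the harmonic sum gives
\[
\sum_lc_{r,s,l}^{2z}\leq(1+\ell\log d)\max_N\,Nc_{r,s,N}^{2z}.
\]
As in~\eqref{eq-monomial}, a shell satisfies $\theta(\alpha,z)^\top H=\log(Nr^\alpha s^{1-\alpha}c^{2z})$. The right inequality in~\eqref{eq-spectral} then yields, for all $(\alpha,z)\in\mathcal T$,
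\begin{equation}
\label{eq-envelope}
-\phi(\alpha,z)\leq\epsilon_\ell+\frac1\ell\max_{\tau\in\mathcal S}\theta(\alpha,z)^\top H^\tau,\qquad
\epsilon_\ell=\frac{4\log v_\ell+\log(1+\ell\log d)}{\ell}.
\end{equation}
Let $\theta$ range over the probability vectors supported on $J$, and let $\pi$ range over the probability vectors on $\mathcal S$. By~\eqref{eq-G},~\eqref{eq-envelope} and the minimax theorem for bilinear functions on simplices~\cite{Sion58},
\begin{align}
G(\gamma)-\epsilon_\ell&\leq\min_\theta\max_\pi\ \sum_{\kappa\in J}\theta_\kappa\Big(\gamma_\kappa+\frac1\ell\sum_\tau\pi_\tau H^\tau_\kappa\Big)\nonumber\\
&=\max_\pi\min_{\kappa\in J}\Big\{\gamma_\kappa+\frac1\ell\sum_\tau\pi_\tau H^\tau_\kappa\Big\}.\label{eq-minimax}
\end{align}

Fix a maximizer $\pi$. Given $n$, take the tensor product of $\lfloor\pi_\tau n/\ell\rfloor$ copies of each shell $\tau$. At most $\ell|\mathcal S|$ of the $n$ systems remain. On each of them we use a fixed one-copy shell, which exists because $\rho\sigma\neq 0$. The result is an $n$-copy shell with profile $\frac n\ell\sum_\tau\pi_\tau H^\tau+O(1)$, where the last term is bounded uniformly in $n$. Lemma~\ref{lemma-shell} and~\eqref{eq-minimax} give
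\[
\liminf_{n\rightarrow\infty}\frac1n\log R_n(a,b)\geq G(\gamma)-\epsilon_\ell.
\]
Since $\epsilon_\ell\rightarrow 0$ as $\ell\rightarrow\infty$, and the pair $i<j$ was arbitrary,~\eqref{eq-LB} follows. Theorem~\ref{theorem-main} is proved.

\section{Conclusion}
\label{sec-concl}

We found all exponents that a measurement with a fixed number of outcomes can achieve on many copies of two finite-dimensional states. Neighboring outcomes are constrained by the Petz divergences, and the other pairs of outcomes by the $\alpha$-$z$ divergences on the triangle $\mathcal T$. For three outcomes this gives the exact trade-off between errors and abstention, and in the zero-error case it gives the exponents of unambiguous discrimination. The measurements that we construct act collectively on all copies. We have not addressed their efficient implementation or the sharp polynomial prefactors.

\appendices

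\section{Proof of Corollary~\ref{cor-threshold}}
\label{app-threshold}

For distinct full-rank states, $\phi(0,1)=\phi(1,1)=0<C$, so $C=\phi(\alpha^\star,1)$ for some $\alpha^\star\in(0,1)$.

Suppose that the states commute and $K<C$. Evaluate the three fractions in~\eqref{eq-EK} at $\alpha^\star$, with any $z<1$ that exceeds $\max\{\alpha^\star,1-\alpha^\star\}$. Since $\phi(\alpha^\star,z)=C$, each fraction has the form $(C-\beta K)/(1-\beta)$ with $\beta\in(0,1)$, and so exceeds $C$.

Suppose now that the states do not commute, and let $\nu(\alpha)=\phi(\alpha,2)-\phi(\alpha,1)$. With $U=\rho^{\alpha/2}$ and $V=\sigma^{(1-\alpha)/2}$,
\[
e^{-\phi(\alpha,1)}-e^{-\phi(\alpha,2)}=\tr U^2V^2-\tr UVUV=\tfrac12\|UV-VU\|_2^2.
\]
Thus $\nu\geq 0$, with strict inequality on $(0,1)$. The continuous function $C-\phi(\alpha,1)+\nu(\alpha)$ is therefore positive on $[0,1]$, and its minimum is $2\Delta>0$.

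Let $(\alpha,z)\in\mathcal T$. Concavity in $z$ (Lemma~\ref{lemma-spectral}) gives $\phi(\alpha,1)-\phi(\alpha,z)\geq(1-z)\nu(\alpha)$. Hence
\[
C-\phi(\alpha,z)\geq C-\phi(\alpha,1)+(1-z)\nu(\alpha)\geq 2(1-z)\Delta.
\]
For $K>C-\Delta$, this implies $\phi(\alpha,z)-2(1-z)K\leq(2z-1)C$, with strict inequality at $z=1/2$. The last supremum in~\eqref{eq-EK} is thus at most $C$. Since $E(K)\geq C$, the claim follows.

\section{Proof of Theorem~\ref{theorem-usd}}
\label{app-usd}

The right-hand sides in~\eqref{eq-usd} are $\phi(1,1)$, $\phi(0,1)$ and $2\phi(1/2,1/2)$.

We first prove necessity. If unambiguous measurements achieve $(K,L)$, then $(A,A,K,L)$ is achievable for every $A\geq\max\{K,L\}$. Apply Corollary~\ref{cor-three} and let $A\rightarrow\infty$. Since $\phi$ is bounded on $\mathcal T$, the parameters in~\eqref{eq-c1}--\eqref{eq-c3} must satisfy $\alpha_1\rightarrow 1$, $\alpha_2\rightarrow 0$ and $(\alpha,z)\rightarrow(1/2,1/2)$. Dropping the nonnegative terms that contain $A$ and using continuity of $\phi$, we obtain~\eqref{eq-usd}.

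For sufficiency, apply Lemma~\ref{lemma-labels} with $m=3$. Give label $3$ to all $\omega$ with $r_\omega=0$, and label $1$ to all $\omega$ with $r_\omega>0$ and $s_\omega=0$, with $(\xi_\omega,\zeta_\omega)=(1,c_\omega)$ in both cases. Give label $2$ to all $\omega\in\Omega_+$, with $\xi_\omega,\zeta_\omega$ chosen by~\eqref{eq-scalar} for $x=e^{nK}r_\omega$ and $y=e^{nL}s_\omega$. The resulting measurement has $\tr\rho_nM_3=\tr\sigma_nM_1=0$, and
\[
e^{nK}\tr\rho_nM_2+e^{nL}\tr\sigma_nM_2\leq 30v_n^2\sum_{\omega\in\Omega_+}\left(e^{nK}p_\omega+e^{nL}q_\omega+e^{n(K+L)/2}g_\omega\right).
\]
By~\eqref{eq-monomial} and~\eqref{eq-spectral} at the three vertices of $\mathcal T$, together with~\eqref{eq-usd}, the right-hand side is at most $90v_n^4=e^{o(n)}$. This proves the theorem.

\end{document}
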